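# Entropy numbers and widths of Sobolev embeddings on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single geometric sequence, the $n$-fold version of Maz'ya's isocapacitary constant, determines the polynomial order of decay of the entropy numbers and of the Kolmogorov, Gelfand and linear widths of $W^1_p(\Omega)\to L_q(\Omega,\mu)$. The open set $\Omega$ and the weights are arbitrary, and no logarithmic factor is lost. Three consequences follow. A Sobolev inequality alone implies entropy estimates for every order of smoothness. The sharp entropy estimate on Hölder domains holds also in the previously excluded critical case. Finally, we obtain a necessary and sufficient condition for Weyl's law for the Neumann Laplacian on any open set of finite measure.

## 1. Introduction

How does the geometry of $\Omega\subset\mathbb R^d$ determine the degree of compactness of $W^r_p(\Omega)\to L_q(\Omega)$?

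We write $e_n$ for the entropy numbers, defined by covers with $2^{n-1}$ balls. We write $d_n,c_n,a_n$ for the Kolmogorov, Gelfand and approximation numbers, that is, the Kolmogorov, Gelfand and linear widths of index $n-1$. Throughout,
$$\Delta=1/p-1/q .$$

### 1.1. Previous results

Sharp orders have been found class by class.

- On a cube, $e_n\asymp n^{-r/d}$ (Birman and Solomyak [BS]). The orders of the widths rest on work of Kashin, Maiorov, Gluskin and others [Ka, Ma, G]. The same orders hold on John domains [B1, V1, V2].
- For $r=1$ and $p=q$, Evans, Harris and Saitō [EH, EHS] treated domains that can be reduced to trees.
- Let $\partial\Omega$ be Hölder of order $1/\sigma$, let $\Lambda=\sigma(d-1)+1$, $p\le q$ and $r>\Lambda\Delta$. Besov [B2] proved $e_n\lesssim n^{-r/\Lambda}$. Vasil'eva [V3] improved this to
$$e_n\lesssim n^{-\min\{r/d,\ (r-\Delta)/(\Lambda-1)\}},\tag{1}$$
provided the two exponents differ. She also estimated the widths and showed that the exponent cannot be increased. Her examples show that the dimension of the singular set does not determine the order, which raises the question of what does.

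On arbitrary domains, Maz'ya's capacitary criteria [M] decide boundedness and compactness, but do not give rates. More is known for $p=q=2$:

- A Sobolev inequality implies eigenvalue bounds, via the heat kernel [D].
- Netrusov and Safarov [NS] gave sufficient conditions for the Neumann Weyl law.
- On graphs, higher-order Cheeger inequalities compare the $n$-th eigenvalue with families of disjoint sets or condensers [LOT, HMW, SC]. These comparisons lose a factor growing with $n$. For the Cheeger constant at a single index, the optimal factor is $\sqrt{\log n}$ [LOT, SC].

To my knowledge, no characterization of the order on arbitrary domains was known, even for $p=q=2$.

### 1.2. Setting

Let $1\le p<\infty$ and $1\le q\le\infty$. Let $(X,\mathfrak m)$ be a measure space, let $\mu\ll\mathfrak m$ be $\sigma$-finite, and put $L_q=L_q(\mu)$. Functions are called *disjoint* if their pairwise products vanish. Let $W$ be a normed space of real measurable functions, modulo $\mathfrak m$-null sets, with the following two properties.

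**(W1)** Let $F=(f_1,\dots,f_N)\in W^N$, and let $\phi_1,\dots,\phi_m:\ell_p^N\to\mathbb R$ be disjoint, 1-Lipschitz and zero at $0$. Then $\phi_j\circ F\in W$ and
$$\sum_j\|\phi_j\circ F\|_W^p\le\sum_i\|f_i\|_W^p .$$

**(W2)** For disjoint $u_1,\dots,u_m\in W$ we have $\|\sum u_j\|_W\le2(\sum\|u_j\|_W^p)^{1/p}$.

The main example is the space of $f\in W^{1,1}_{\rm loc}(\Omega)$ with
$$\|f\|_W^p=\int_\Omega\big(|\nabla f|^pw_1+|f|^pw_0\big)\,dx<\infty ,$$
where $\Omega$ is any open set and $w_1\ge0$, $w_0>0$ are any measurable weights. Here (W2) is clear. Property (W1) holds because $|\phi_j\circ F|^p\le\sum|f_i|^p$ and $|\nabla(\phi_j\circ F)|^p\le\sum|\nabla f_i|^p$, and both left sides vanish almost everywhere on $\{\phi_j\circ F=0\}$.

One may also require the functions to vanish on a given set. To allow singular $\mu$, restrict to continuous functions and let $\mathfrak m$ be counting measure.

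Define the non-increasing sequence
$$\boxed{\ \kappa_n=\sup\Big\{\min_{j\le n}\frac{\|1_{\{u_j\ge1\}}\|_q}{\|u_j\|_W}:\ u_1,\dots,u_n\in W\setminus\{0\}\text{ disjoint}\Big\},\ }$$
with $\sup\emptyset=0$. Thus $\kappa_n$ is the best value of $\min_j\mu(E_j)^{1/q}\operatorname{cap}(E_j,G_j)^{-1/p}$ over $n$ disjoint condensers $(E_j,G_j)$. In particular, $\kappa_1$ is Maz'ya's isocapacitary constant.

Call $\omega:[1,\infty)\to(0,\infty)$ *admissible* if
$$C_0^{-1}t^{-b}\le\frac{\omega(tx)}{\omega(x)}\le C_0t^{-a}\quad(t,x\ge1),\qquad b\ge a>\max(0,-\Delta).\tag{2}$$
Examples are $x^{-\alpha}\log^\beta(ex)$ with $\alpha>\max(0,-\Delta)$. Put
$$\gamma(x)=x^{-\Delta}\omega(x).$$
Let $J:W\to L_q$ be the embedding. In the theorems and in §§2–5, the constants $c,C$ depend only on $p,q,a,b,C_0$.

### 1.3. New results

**Theorem 1 (entropy).** If $J$ is bounded, then $e_n(J)\ge cn^{-\Delta}\kappa_n$. Conversely, if $\omega$ is admissible and $\kappa_n\le\omega(n)$ for all $n$, then $J$ is compact and $e_n(J)\le Cn^{-\Delta}\omega(n)$. Moreover,
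$$e_n(J)\asymp n^{1/q-1/p}\,\omega(n)\iff\kappa_n\asymp\omega(n).$$

The next theorem supplies, on every domain, the discretization that wavelets supply on a cube.

**Theorem 2 (discretization).** Let $1<p<q<\infty$, and let $\kappa_n\le\omega(n)$ with $\omega$ admissible. Then $J=\sum_{l\ge0}U_lV_l$ for linear maps $V_l:W\to\ell_p^{m_l}$ and $U_l:\ell_q^{m_l}\to L_q$ satisfying
$$m_l\le C2^l,\qquad\|V_l\|\le C\omega(2^l),\qquad\|U_l\|\le2 .$$

For $s_n=d_n,\ c_n,\ a_n$ put $\hat q=q,\ p',\ \min(q,p')$, respectively. If $p<q$ and $\hat q>2$, put $\xi=\min\{1,\Delta/(1/2-1/\hat q)\}$. Define
$$\Psi(n)=\begin{cases}n^{-\Delta}\omega(n),&q\le p,\\ \omega(n),&p<q,\ \hat q\le2,\\ n^{-\xi(1/2-1/\hat q)}\omega(n),&p<q,\ \hat q>2,\ a>\xi/\hat q,\\ \omega(n^{\hat q/2}),&p<q,\ \hat q>2,\ b<\xi/\hat q.\end{cases}$$

**Theorem 3 (widths).** Let $1<p,q<\infty$ and let $\omega$ be admissible. In each of the four cases, $\kappa_n\le\omega(n)$ for all $n$ implies $s_n(J)\le C\Psi(n)$. Moreover,
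$$s_n(J)\lesssim\Psi(n)\iff\kappa_n\lesssim\omega(n),\qquad s_n(J)\asymp\Psi(n)\iff\kappa_n\asymp\omega(n).$$

In the corollaries, the norm of $W^r_p(\Omega)$ includes all derivatives of order at most $r$.

**Corollary 4 (a Sobolev inequality suffices).**

(a) If $\mu(X)<\infty$ and $W\hookrightarrow L_{q_0}$ with $q_0>\max(p,q)$, then $\kappa_n\lesssim n^{1/q_0-1/q}$ and $e_n(J)\lesssim n^{1/q_0-1/p}$.

(b) Let $|\Omega|<\infty$ and $W^1_1(\Omega)\hookrightarrow L_{D/(D-1)}(\Omega)$ for some $D>1$. If $1\le p,q<\infty$, $r\in\mathbb N$ and $r>D\Delta$, then
$$e_n\big(W^r_p(\Omega)\to L_q(\Omega)\big)\lesssim n^{-r/D}.$$
For $D=d$ this order is exact.

**Corollary 5 (Hölder domains).** Let $d\ge2$, $\sigma>1$ and
$$\Omega=\{(x',x_d):x'\in(0,1)^{d-1},\ 0<x_d<\psi(x')\},$$
where $\psi\in C^{1/\sigma}([0,1]^{d-1})$ is positive. Let $p\le q$ and $r>\Lambda\Delta$. Then (1) holds, also when the two exponents coincide. There is a single $\psi$ for which (1) is two-sided for all these $p,q,r$.

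For compact $K\subset\Omega$, let $W_K=\{f\in W^1_2(\Omega):f=0\text{ a.e. on }K\}$, and consider the inequality $\|\nabla f\|_2^2\le\lambda\|f\|_2^2$. Let $N_K(\lambda)$ be the supremum of the dimensions of subspaces of $W_K$ on which it holds. Let $M_K(\lambda)$ be the supremum of the sizes of disjoint families of nonzero $f\in W_K$ satisfying it. Then $N=N_\emptyset$ is the Neumann counting function.

**Corollary 6 (Weyl's law).** For every open $\Omega$, compact $K\subset\Omega$ and $\alpha>0$,
$$\limsup_{\lambda\to\infty}\frac{M_K(\lambda)}{\lambda^\alpha}\le\limsup_{\lambda\to\infty}\frac{N_K(\lambda)}{\lambda^\alpha}\le C_\alpha\limsup_{\lambda\to\infty}\frac{M_K(\lambda)}{\lambda^\alpha}.\tag{3}$$
If $|\Omega|<\infty$, then Weyl's law $N(\lambda)\sim(2\pi)^{-d}|B^d|\,|\Omega|\,\lambda^{d/2}$ holds if and only if
$$\inf_K\ \limsup_{\lambda\to\infty}\lambda^{-d/2}M_K(\lambda)=0 .$$

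**Scope.** The characterizations concern first-order spaces and polynomial decay, as in (2). For $r\ge2$ we prove only the entropy bounds in Corollaries 4 and 5. As in [V3], the borderline exponent $\xi/\hat q$ for widths is excluded.

**Method and borrowed ideas.** We partition the range of a finite family of functions instead of the domain. This gives a partition that is good on average for the family, which suffices for entropy. For widths, we average such partitions by a minimax argument and then sparsify the average.

The proofs use Maz'ya's truncation [M], localization of vector-valued maps [GNY, LOT], region growing [LR], and minimax as in [AKPW]. The sparsification combines repeated Kadison–Singer halving, as in [NOU], with iterated removal of heavy rows, as in [LLV].

## 2. Quantization

In §§2–5 we assume $\kappa_n\le\omega(n)$ with $\omega$ admissible, except when proving lower bounds.

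**Lemma 7.** Let $u_j$ be finitely many disjoint functions with $\sum\|u_j\|_W^p\le1$, and let $u_j\ge t_j>0$ on $E_j$. Then the $n$-th largest of the numbers $t_j\|1_{E_j}\|_q$ is at most $Cn^{-1/q}\gamma(n)$.

*Proof.* Call this number $\beta$, and assume $\beta>0$. Among the $n$ leading indices, at least $\lceil n/2\rceil$ have $\|u_j\|_W^p\le2/n$. Testing with the corresponding $u_j/t_j$ gives $\beta(n/2)^{1/p}\le\kappa_{\lceil n/2\rceil}\le C\omega(n)$. ∎

**Proposition 8.** Let $F=(f_1,\dots,f_N)$ satisfy $\sum\|f_i\|_W^p\le1$, and let $Y=\ell_p^N$. For every $n\ge1$ there is $S\subset Y$ with $0\in S$, $\#S\le n$ and
$$Q(S):=\|\operatorname{dist}(F,S)\|_q\le C\gamma(n).$$

The constant does not depend on $N$.

*Proof.* Write $|\cdot|$ for the norm of $Y$.

Suppose first that $q=\infty$, and let $Z$ be the essential range of $F$. If $0,y_1,\dots,y_n$ are $2t$-separated and $y_i\in Z$, apply (W1) and Lemma 7 to the functions $(t-|F-y_i|)_+$. This gives $t\le C\gamma(n)$. For $t=2C\gamma(n)$, a maximal $2t$-separated subset of $Z\cup\{0\}$ containing $0$ is therefore the required $S$.

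From now on let $q<\infty$.

*Step 1: the case $S=\{0\}$.* The function
$$\phi_k(y)=\operatorname{dist}\big(|y|,\mathbb R\setminus(2^{k-1},2^{k+2})\big)$$
is at least $2^{k-1}$ where $2^k\le|y|<2^{k+1}$. These functions are disjoint within each residue class of $k$ modulo 3. By (W1) and Lemma 7,
$$Q(\{0\})^q\le C\sum_{k\in\mathbb Z}2^{kq}\mu\{2^k\le|F|<2^{k+1}\}\le C\sum_{n\ge1}\frac{\gamma(n)^q}n\le C\gamma(1)^q .$$

*Step 2: improving a given set.* Let $S\ni0$ be finite, $0<\eta\le1/4$ and $m\ge1$. We construct $S'\supset S$ with
$$\#S'\le\#S+\eta^{-q}m,\qquad Q(S')\le C\eta\,Q(S)+C\eta^{-1}\gamma(m).\tag{4}$$
We may assume $Q=Q(S)>0$. Put $\theta=\eta^qQ^q/m$, and for $k\in\mathbb Z$ put
$$Y_k=\{y:2^k\le\operatorname{dist}(y,S)<2^{k+1}\},\qquad\nu_k(E)=2^{kq}\mu\big(F^{-1}(E\cap Y_k)\big).$$
Then $\sum_k\nu_k(Y)\le Q^q$.

For each $k$, set $r_j=\eta2^k(1+1/j)$ for $j\ge1$, and run the following procedure, starting from $R=Y_k$. Choose $y\in R$ with $\nu_k(R\cap B(y,\eta2^k))>0$, and put $v_j=\nu_k(R\cap B(y,r_j))$.

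- If $v_1\ge\theta$, call $y$ *heavy* and delete $B(y,r_1)$ from $R$.
- Otherwise, let $j\ge1$ be the least index with $v_{j+1}\ge2^{-j}\theta$. It exists because $\inf_jv_j>0$, and it satisfies $v_j<2^{1-j}\theta$. Call $R\cap B(y,r_{j+1})$ a *core of type $j$*, and delete $B(y,r_j)$ from $R$.

Repeat while such a point $y$ exists. The chosen points are $\eta2^k$-separated in the bounded set $Y_k$, so the procedure stops. At that moment $\nu_k(R)=0$.

Let $S'$ consist of $S$ and the heavy points for all $k$. There are at most $Q^q/\theta=\eta^{-q}m$ heavy points. Let $N_j$ be the number of cores of type $j$, over all $k$. It is finite, since each such core has mass at least $2^{-j}\theta$. Separating the two kinds of deletion gives
$$Q(S')^q\le(2\eta Q)^q+2^{q+1}\sum_{j\ge1}N_j2^{-j}\theta.\tag{5}$$

Fix $j$ with $N_j\ge1$. To each core $E\subset Y_k$ of type $j$ attach the function
$$\phi_E(y)=(t_k-\operatorname{dist}(y,E))_+,\qquad t_k=\frac{r_j-r_{j+1}}2=\frac{\eta2^k}{2j(j+1)} .$$
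Two such cores in the same $Y_k$ are at distance at least $2t_k$, so their functions are disjoint. Also, $\phi_E(y)\ne0$ implies
$$\tfrac34\,2^k<\operatorname{dist}(y,S)<\tfrac94\,2^k .$$
Hence $\phi_E(0)=0$, and all the functions whose $k$ has a given parity are disjoint. One parity accounts for at least $N_j/2$ cores.

On $F^{-1}(E)$ we have $\phi_E\circ F=t_k$, and
$$t_k^q\,\mu(F^{-1}(E))\ge c\,\eta^qj^{-2q}\,2^{-j}\theta .$$
By (W1) and Lemma 7,
$$N_j2^{-j}\theta\le C\eta^{-q}j^{2q}\gamma(N_j)^q .$$
If $N_j>2^{j/2}m$, the right side is at most $C\eta^{-q}j^{2q}2^{-jq(a+\Delta)/2}\gamma(m)^q$. If $N_j\le2^{j/2}m$, then directly $N_j2^{-j}\theta\le2^{-j/2}\eta^qQ^q$. Both bounds are summable in $j$, because $a+\Delta>0$. So (5) implies (4).

*Step 3: iteration.* Fix $\eta$ so small that $C\eta\,\gamma(x)\le\frac12\gamma(2x)$ for all $x\ge1$, with $C$ from (4). Start from $S_0=\{0\}$, and obtain $S_{i+1}$ from $S_i$ by (4) with $m=2^i$. By induction, $\#S_i\le C2^i$ and $Q(S_i)\le C\gamma(2^i)$. Together with (2), this proves the proposition. ∎

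### Averaging over the cells

For $0<\mu(E)<\infty$, let $g_E$ be the $\mu$-mean of $g$ on $E$, and put $P_Eg=g_E1_E$. If $q=\infty$, we first replace $\mu$ by an equivalent finite measure. Let $\mathcal A_n$ be the set of operators $\sum_iP_{E_i}$ with at most $n$ disjoint sets $E_i$, including the zero operator. Recall that a positive operator has the same norm on $\ell_p$-valued functions as on scalar ones.

**Lemma 9.** Let $\pi$ be a probability measure on a finite subset $\Sigma$ of the unit ball of $W$. For every $n$ there is $A\in\mathcal A_n$ with
$$\big\|(\mathbb E_{f\sim\pi}|f-Af|^p)^{1/p}\big\|_q\le C\gamma(n).\tag{6}$$
For $n=1$ one can take $A=0$.

*Proof.* Apply Proposition 8 to $F=(\pi(f)^{1/p}f)_{f\in\Sigma}$. Let $G(x)$ be a point of $S$ nearest to $F(x)$, with ties broken in a fixed order. For $s\ne0$, the cell $\{G=s\}$ lies in $\{|F|\ge|s|/2\}$, so it has finite measure. Let $A$ average over those cells with $s\neq0$ that have positive measure. Then $AG=G$, so $F-AF=(I-A)(F-G)$ has norm at most $2Q(S)$ in $L_q(\ell_p)$. ∎

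Put $p_*=\min(p,q)$ and $\Delta_+=\max(\Delta,0)=1/p_*-1/q$. Let $V:L_q\to\ell_q^m$ be positive, and let $g$ be a random element of $L_q$ with finitely many values. Jensen's and Hölder's inequalities give
$$(\mathbb E\|Vg\|_{p_*}^{p_*})^{1/p_*}\le\|(\mathbb E|Vg|^p)^{1/p}\|_{p_*}\le m^{\Delta_+}\|V\|\,\|(\mathbb E|g|^p)^{1/p}\|_q.\tag{7}$$
Every $A\in\mathcal A_m$ factors as $UV$ through $\ell_q^m$, using the positive contractions
$$Vg=(\|1_{E_i}\|_q\,g_{E_i})_i,\qquad Ux=\sum_ix_i1_{E_i}/\|1_{E_i}\|_q .$$

## 3. Entropy numbers

### Lower bounds

Let $0<\beta<\kappa_m$. There are disjoint $u_1,\dots,u_m$ with $\|u_j\|_W=1$ and $\|u_j\|_q>\beta$. Choose $\psi_j\in L_{q'}$, supported in $\{u_j\ne0\}$, with $\int u_j\psi_j\,d\mu=1$ and $\|\psi_j\|_{q'}\le1/\beta$.

The identity $\ell_p^m\to\ell_q^m$ is the composition of $x\mapsto\sum x_ju_j$, the embedding $J$, and $g\mapsto(\int g\psi_j\,d\mu)_j$. The first map has norm at most 2 by (W2), and the last has norm at most $1/\beta$. Hence
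$$s_n(J)\ge\tfrac12\kappa_m\,s_n(\ell_p^m\to\ell_q^m),\qquad s\in\{e,d,c,a\}.\tag{8}$$
Comparing volumes gives $e_n(\ell_p^n\to\ell_q^n)\ge cn^{-\Delta}$. This proves the lower bound in Theorem 1.

### The upper bound in Theorem 1

We use Schütt's estimates [S]:
$$e_j(\ell_{p_*}^m\to\ell_q^m)\le C\begin{cases}\big(j^{-1}\log(2m/j)\big)^{\Delta_+},&1\le j\le m,\\ 2^{-j/m}m^{-\Delta_+},&j\ge m.\end{cases}\tag{9}$$

Let $n=2^h$, and let $\Sigma$ be any finite subset of the unit ball of $W$, with the uniform measure. Choose $A_k\in\mathcal A_{2^k}$ by Lemma 9, with $A_0=0$, and factor $A_k=U_kV_k$ as above. By (6), for large $K$ we have $\|f-A_Kf\|_q\le\gamma(n)$ for all $f\in\Sigma$. Telescoping gives
$$A_Kf=\sum_{k=0}^{K-1}A_K\cdots A_{k+2}\,U_{k+1}\,x_k(f),\qquad x_k(f)=V_{k+1}(f-A_kf)\in\mathbb R^{2^{k+1}}.\tag{10}$$
The operator applied to $x_k(f)$ is a contraction from $\ell_q^{2^{k+1}}$ to $L_q$.

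By (6) and (7), $\mathbb E\|x_k(f)\|_{p_*}\le Cw_k$, where $w_k=2^{k\Delta_+}\gamma(2^k)$. By (2), the sequence $w_k$ decays geometrically. Markov's inequality shows that at least half of the $f\in\Sigma$ satisfy
$$\|x_k(f)\|_{p_*}\le C(1+|k-h|)^2w_k\quad\text{for all }k<K.$$
Cover the $k$-th of these balls using (9), with
$$j_k=\lceil2^{k+1}2^{(h-k)/2}\rceil\quad(k\le h),\qquad j_k=\lceil n(k-h)^{-2}\rceil\quad(k>h).$$
Then $\sum_k(j_k-1)\le Cn$, and the sum of the covering radii is at most
$$C\sum_{k\le h}(1+h-k)^2\,2^{-2^{(h-k)/2}}\gamma(2^k)+Cn^{-\Delta_+}\sum_{k>h}(k-h)^5w_k\le C\gamma(n).$$

By (10), half of $\Sigma$ is covered by $2^{Cn}$ balls of radius $C\gamma(n)$ in $L_q$. Therefore every $3C\gamma(n)$-separated subset of the image of the unit ball has at most $2^{Cn+1}$ elements. A maximal such subset is a net. With (2), this gives $e_n(J)\le C\gamma(n)$ for all $n$. ∎

The two-sided equivalence in Theorem 1 is proved in §5.4.

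## 4. Sparsifying averages of partitions

In §§4–5 let $1<p,q<\infty$. An *averaging operator* is a finite sum
$$T=\delta\sum_{i\in I}P_{E_i},\qquad\delta>0,\qquad\delta\sum_{i\in I}1_{E_i}\le1 ,$$
with repetitions allowed. Its *mass* is $\delta\,\#I$. It is a positive contraction on every $L_s$ and is self-adjoint on $L_2$. Its rank may be far larger than its mass.

**Lemma 10.** Let $\Sigma\subset L_q$ be finite, let $\mathsf N$ be a seminorm on $L_q$, and let $t>0$. Suppose that for every probability $\pi$ on $\Sigma$ some $A\in\mathcal A_n$ satisfies $\mathbb E_\pi\mathsf N(f-Af)\le t$. Then some averaging operator $T$ of mass at most $n$ satisfies $\mathsf N(f-Tf)<2t$ for all $f\in\Sigma$.

*Proof.* The convex hull of the vectors $(\mathsf N(f-Af))_{f\in\Sigma}$, $A\in\mathcal A_n$, meets the open set $\{x:\max_fx_f<2t\}$. Otherwise a separating functional, after normalization, would be a probability violating the hypothesis. By openness, we may use a convex combination with rational coefficients. Let $T$ be the same combination of the operators $A$. ∎

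Write $|||S|||$ for the norm of an operator $S$ acting coordinatewise on $L_q(\ell_p)$. There is $\vartheta=\vartheta(p,q)\in(0,1)$ such that every finite linear combination $S$ of operators $g\mapsto1_E\int_{E'}g\,d\mu$, with $\mu(E),\mu(E')<\infty$, satisfies
$$|||S|||\le\|S\|_{2\to2}^{\vartheta}\,\max(\|S\|_{1\to1},\|S\|_{\infty\to\infty})^{1-\vartheta}.\tag{11}$$
Indeed, Schur's test, applied to the absolute value of the kernel, bounds $S$ by the maximum on every $L_{q_1}(\ell_{p_1})$. One then interpolates with $L_2(\ell_2)$ [BL, Theorem 5.1.2].

For $p<q$ we need some bookkeeping. For a linear map $V:L_q\to\mathbb R^m$, let $[V]$ be the least constant in
$$\Big(\sum_i\|Vg_i\|_p^p\Big)^{1/p}\le[V]\,\Big\|\Big(\sum_i|g_i|^p\Big)^{1/p}\Big\|_q ,$$
over all finite families $(g_i)$. An *$(m,c)$-factorization* of $S$ is a representation $S=UV$ through $\mathbb R^{m'}$, $m'\le m$, with $\|U\|_{\ell_q\to L_q}[V]\le c$. We use three rules.

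- **(F1)** If $V:L_q\to\ell_q^m$ is positive, then $[V]\le m^\Delta\|V\|$. This is (7).
- **(F2)** Replacing $S$ by $S_1SS_2$ multiplies $c$ by at most $\|S_1\|\,|||S_2|||$.
- **(F3)** A finite sum of operators with $(m_\alpha,c_\alpha)$-factorizations has a $\big(\sum m_\alpha,(\sum c_\alpha^\varrho)^{1/\varrho}\big)$-factorization, where $1/\varrho=1/p+1/q'$. To see this, rescale so that $[V_\alpha]\le c_\alpha^{\varrho/p}$ and $\|U_\alpha\|\le c_\alpha^{\varrho/q'}$, and concatenate.

We also use the theorem of Kyng, Luh and Song [KLS], which strengthens that of Marcus, Spielman and Srivastava [MSS]. It implies that for finitely many rank-one orthogonal projections $P_i$ there are signs with
$$\Big\|\sum\pm P_i\Big\|\le4\Big\|\sum P_i\Big\|^{1/2}.\tag{12}$$

**Proposition 11.** There is an integer $L=L(p,q)$ with the following property. For every averaging operator $T$ of mass at most $n$ and every integer $j\ge0$, we can write
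$$T=B_j+R_j,\qquad|||R_j|||\le2^{-j},\qquad\operatorname{rank}B_j\le2^{Lj}n,$$
with $B_0=0$. If $p<q$, then $B_j$ also has a $(2^{Lj}n,\,2^{Lj}n^\Delta)$-factorization.

*Proof.* Here $n>0$ may be any real number.

*Step 1: one reduction.* Let $z\ge14$. We claim that
$$T=B+R+(T'-1_GT'1_G),\tag{13}$$
where $G$ is a measurable set, $T'$ is an averaging operator of mass at most $n/z$, $|||R|||\le30/z$ and $\operatorname{rank}B\le z^Cn$. For $p<q$, we also claim that $B$ has a $(z^Cn,z^Cn^\Delta)$-factorization.

Put
$$\tau=z^{-2/\vartheta},\qquad M=2z/\tau,\qquad\varepsilon=(zM)^{-1/\vartheta}.$$
By repeating indices, we may assume $\delta\le\varepsilon^2$. The measure
$$\tilde\mu(E)=\delta\sum_{i\in I}\frac{\mu(E\cap E_i)}{\mu(E_i)}$$
has total mass at most $n$. Hence $\delta\sum_I(1+\tilde\mu(E_i))\le2n$.

Split $I$ into two classes by the signs in (12). Keep the class with the smaller value of $\sum(1+\tilde\mu(E_i))$, and double the weight. Repeat, with $\tilde\mu$ fixed, for as long as the weight is at most $\varepsilon^2/2$.

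While the current operator has $L_2$ norm at most 2, a step at weight $\delta_0$ changes it by at most $4\sqrt{2\delta_0}$ in that norm. These changes sum to at most $14\varepsilon\le1$, so the bound 2 persists. We obtain $D=\delta'\sum_{I'}P_{E_i}$ with
$$\delta'>\varepsilon^2/2,\qquad\|T-D\|_{2\to2}\le14\varepsilon,\qquad\delta'\sum_{I'}(1+\tilde\mu(E_i))\le2n .$$
In particular, $\#I'\le4n/\varepsilon^2$. By Markov's inequality, the set $H=\{\delta'\sum_{I'}1_{E_i}>M\}$ has $\tilde\mu(H)\le2n/M$.

Put $G=X\setminus H$ and $B=1_GD1_G$. The $L_1$ and $L_\infty$ norms of $B$ are at most $M$. With $h_i=(\delta'\mu(E_i))^{1/q}$, we have $B=UV$, where
$$Vg=\big(h_i\,(1_Gg)_{E_i}\big)_{i\in I'},\qquad Ux=1_G\,\delta'\sum_{I'}h_i^{-1}x_i1_{E_i}.$$
Hölder's inequality gives $\|V\|\le M^{1/q}$ and $\|U\|\le M^{1/q'}$. With (F1), this proves the claims about $B$.

Let $T'$ be the part of the original sum for $T$ over those $i$ with $\mu(E_i\cap H)>\tau\mu(E_i)$. Its mass is at most $\tilde\mu(H)/\tau\le n/z$.

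The remaining part $T''=T-T'$ satisfies $\|1_HT''\|_{1\to1}\le\tau$. Hence $1_HT''$ and its adjoint $T''1_H$ have $L_2$ norm at most $\sqrt\tau$. Now (13) holds with
$$R=1_G(T-D)1_G+(T''-1_GT''1_G).$$
The second summand equals $1_HT''+1_GT''1_H$, and its kernel lies between $0$ and that of $T''$. By (11),
$$|||R|||\le(14\varepsilon)^\vartheta(M+1)+(2\sqrt\tau)^\vartheta\le30/z .$$

*Step 2: iteration.* Put $T_0=T$. Apply Step 1 to $T_t$ with parameter $4^tz$, and let $T_{t+1}=T_t'$. The mass of $T_t$ is at most $n_t=4^{-t(t-1)/2}n$. With $\Phi_t(S)=S-1_{G_t}S1_{G_t}$, we get
$$T=\sum_{t<t_0}\Phi_0\cdots\Phi_{t-1}\big(B^{(t)}+R^{(t)}\big)+\Phi_0\cdots\Phi_{t_0-1}(T_{t_0}).$$
Each $\Phi_0\cdots\Phi_{t-1}(S)$ is a sum of $2^t$ operators of the form $\pm1_ES1_E$.

The terms containing the $R^{(t)}$ therefore have total $|||\cdot|||$-norm at most $60/z$. Since each $P_E$ is a positive contraction, the last term has norm at most $2^{t_0}n_{t_0}$. This is below $1/z$ for large $t_0$.

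The terms containing the $B^{(t)}$ have total rank at most
$$\sum_t2^t(4^tz)^Cn_t\le C'z^Cn .$$
For $p<q$, rules (F2) and (F3) give their sum a $(C'z^Cn,C'z^Cn^\Delta)$-factorization, because $n_t^\Delta$ decays faster than any exponential. For $j\ge1$, take $z=2^{j+6}$ and absorb the constants into $L$. ∎

## 5. Widths

### 5.1. The upper bound for $q\le p$

Let $\Sigma$ be a finite subset of the unit ball of $W$. Since $q\le p$, (6) implies $\mathbb E_\pi\|f-Af\|_q\le C\gamma(n)$. Lemma 10 gives $T$ of mass at most $n$ with $\|f-Tf\|_q\le C\gamma(n)$ on $\Sigma$.

Write $T=B_1+R_1$ by Proposition 11, and put $P=(I-R_1)^{-1}B_1$. Then
$$\operatorname{rank}P\le2^Ln,\qquad\|P\|\le3,\qquad I-P=(I-R_1)^{-1}(I-T).$$
So $\|f-Pf\|_q\le C\gamma(n)$ on $\Sigma$.

As $\Sigma$ increases, take a cluster point of these operators in the weak operator topology of the reflexive space $L_q$. It satisfies the same rank bound, and the same error bound on the whole unit ball. By (2), $d_n(J),c_n(J)\le a_n(J)\le C\gamma(n)$.

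### 5.2. Proof of Theorem 2

Fix a finite subset $\Sigma$ of the unit ball, a number $\varepsilon>0$, and the integer $M=\lceil L+4+b(L+1)\rceil$. By Lemma 9, there are $K\ge1$ and $A\in\mathcal A_{2^K}$ with $\|f-Af\|_q\le\varepsilon$ on $\Sigma$.

Put $T_k=A$ for $k\ge K$. We choose averaging operators $T_k$ of mass at most $2^k$ by *downward* induction on $k<K$. Write $\Pi_k=T_K\cdots T_k$.

Suppose $T_{k+1},T_{k+2},\dots$ have been chosen. Since $A^2=A$, we have $\Pi_{k+1}=\Gamma\,T_{k+M}\cdots T_{k+1}$ for a contraction $\Gamma$. Decompose $T_{k+i}=B^{(i)}_j+R^{(i)}_j$ by Proposition 11, and put $\mathcal R_j=R_j^{(M)}\cdots R_j^{(1)}$. Then $\mathcal R_0=T_{k+M}\cdots T_{k+1}$ and $\mathcal R_j\to0$. Moreover,
$$\mathcal R_j-\mathcal R_{j+1}=\sum_{i=1}^MR_j^{(M)}\cdots R_j^{(i+1)}\big(B^{(i)}_{j+1}-B^{(i)}_j\big)R_{j+1}^{(i-1)}\cdots R_{j+1}^{(1)}.$$
By (F2) and (F3), we obtain $\Pi_{k+1}=\sum_{j\ge0}U_{k,j}V_{k,j}$, where the $j$-th term factors through dimension at most $C2^{k+Lj}$ and
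$$\|U_{k,j}\|\le1,\qquad[V_{k,j}]\le C2^{k\Delta}2^{-(M-1-L)j}.$$
These constants use only the mass bounds, so they do not grow during the induction.

The seminorm $\mathsf N(g)=\sum_j2^{(M-2-L)j}\|V_{k,j}g\|_p$ satisfies
$$\mathbb E\,\mathsf N(g)\le C2^{k\Delta}\|(\mathbb E|g|^p)^{1/p}\|_q .$$
Lemmas 9 and 10 therefore give $T_k$ of mass at most $2^k$ with
$$\|V_{k,j}(f-T_kf)\|_p\le C2^{-(M-2-L)j}\omega(2^k)\qquad(f\in\Sigma,\ j\ge0).\tag{14}$$
For $k=0$ we take $T_0=0$. Then (14) holds because $\|f\|_q\le C\gamma(1)$. This completes the induction.

Telescoping gives
$$Af=\sum_{k<K}\Pi_{k+1}(f-T_kf)=\sum_{k<K}\sum_{j\ge0}U_{k,j}V_{k,j}(f-T_kf).$$
Group the pairs $(k,j)$ according to $l=k+(L+1)j$. Using the pairs in the $l$-th group, define
$$V_lf=\big(2^jV_{k,j}(f-T_kf)\big)_j,\qquad U_l\big((x_j)_j\big)=\sum_j2^{-j}U_{k,j}x_j .$$
The total dimension is at most $\sum_jC2^{l-j}$. We pad with zeros to a dimension $m_l\le C2^l$ that is independent of $\Sigma$ and $\varepsilon$. Clearly $\|U_l\|\le2$.

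By (2) and the choice of $M$, the right side of (14) is at most $C4^{-j}\omega(2^l)$. So for $f\in\Sigma$ and all $l,l_0$,
$$\|V_lf\|_p\le C\omega(2^l),\qquad\Big\|f-\sum_{l\le l_0}U_lV_lf\Big\|_q\le\varepsilon+C\omega(2^{l_0}).\tag{15}$$

Finally, take limits along an ultrafilter refining the order in which $\Sigma$ increases and $\varepsilon\downarrow0$. For each $f\in W$, the vectors $V_lf$ converge in $\mathbb R^{m_l}$, and the limit is linear in $f$. The columns of $U_l$ converge weakly in $L_q$. The limit operators satisfy (15) with $\varepsilon=0$ on the whole unit ball. ∎

### 5.3. The estimates in Theorem 3

For $1\le n\le m/2$, it is known that
$$s_n(\ell_p^m\to\ell_q^m)\asymp\begin{cases}m^{-\Delta},&q\le p,\\ 1,&p<q,\ \hat q\le2,\\ \min(1,m^{1/\hat q}n^{-1/2})^\xi,&p<q,\ \hat q>2.\end{cases}\tag{16}$$
The first line is due to Pietsch and Stesin (see [P]). The others are contained in Gluskin's theorem [G]. By monotonicity, the upper bounds extend to all $n$.

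Let $p<q$ and use Theorem 2. The levels with $2^l\le n$ have total rank at most $Cn$. The other levels have total norm at most $C\omega(n)$. This settles the case $\hat q\le2$.

For $\hat q>2$, fix $l_*$ and assign to each level with $2^l>n$ the index $n_l=\lceil n(1+|l-l_*|)^{-2}\rceil$. Then $\sum(n_l-1)\le Cn$. Additivity of the $s$-numbers and (16) give
$$s_{Cn}(J)\le C\sum_{2^l>n}\omega(2^l)\min\big(1,(1+|l-l_*|)\,2^{l/\hat q}n^{-1/2}\big)^\xi .$$
If $a>\xi/\hat q$, take $2^{l_*}\asymp n$. If $b<\xi/\hat q$, take $2^{l_*}\asymp n^{\hat q/2}$. In both cases the terms decay geometrically away from $l_*$, so the sum is at most $C\Psi(n)$. Since $\Psi(Cn)\asymp\Psi(n)$, we get $s_n(J)\le C\Psi(n)$.

For the converse, combine (8) and (16), with $m=2n$ in the first three cases and $m=\lceil2n^{\hat q/2}\rceil$ in the fourth. This gives
$$s_n(J)\ge c\,\Psi(n)\,\kappa_m/\omega(m).$$
Since $\kappa_m$ is monotone, $s_n(J)\lesssim\Psi(n)$ implies $\kappa_n\lesssim\omega(n)$. Also, $\kappa_n\asymp\omega(n)$ implies $s_n(J)\asymp\Psi(n)$.

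### 5.4. The two-sided equivalences

It remains to show that each of $e_n(J)\asymp\gamma(n)$ and $s_n(J)\asymp\Psi(n)$ forces $\kappa_n\gtrsim\omega(n)$. After rescaling $\omega$, we already know that $\kappa_n\le\omega(n)$. Suppose that $\inf_n\kappa_n/\omega(n)=0$.

Fix $\tau>0$ so small that $a-\tau$ and $b+\tau$ satisfy the strict inequalities required of $a$ and $b$. Let $H>1$. By monotonicity of $\kappa_n$ and (2), there is $n_0$ such that $\kappa_n\le H^{-\tau}\omega(n)$ for $n_0\le n\le H^2n_0$. The function
$$\tilde\omega(x)=H^{-\tau}\omega(x)\max\Big(\frac x{Hn_0},\frac{Hn_0}x\Big)^\tau$$
then dominates $\kappa_n$ for all $n$. It is admissible with parameters $a-\tau,\ b+\tau,\ C_0$, which do not depend on $H$.

Apply the upper bounds to $\tilde\omega$, at an argument comparable to $Hn_0$. They give $\inf_ne_n(J)/\gamma(n)\le CH^{-\tau}$, respectively $\inf_ns_n(J)/\Psi(n)\le CH^{-\tau}$. Letting $H\to\infty$ gives a contradiction. Theorems 1 and 3 are proved. ∎

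## 6. Proofs of the corollaries

To pass to higher smoothness, put $1/p_i=1/p-i\Delta/r$. On every open set,
$$e_{Cn}(W^r_p\to L_q)\le C\prod_{i=1}^re_n\big(W^1_{p_{i-1}}\to L_{p_i}\big),\qquad C=C(r,d).\tag{17}$$
Indeed, cover each derivative of order at most $k$ separately, and move the centres into the set being covered. This gives
$$e_{Cn}(W^{k+1}_{p_{i-1}}\to W^k_{p_i})\le Ce_n(W^1_{p_{i-1}}\to L_{p_i}).$$
Multiplicativity of entropy numbers then gives (17).

The proof of (8) applies to disjoint functions in $W^r_p$ as well. Using $n$ disjoint bumps in a fixed cube, it gives $e_n(W^r_p\to L_q)\gtrsim n^{-r/d}$ on every nonempty open set.

### Proof of Corollary 4

(a) Among $n$ disjoint functions, one is supported on a set of measure at most $\mu(X)/n$. For this function, Hölder's inequality gives $\|u\|_q\lesssim n^{1/q_0-1/q}\|u\|_W$. Now apply Theorem 1.

(b) First let $r=1$. Put $1/p_0=\min(1,1/D+1/q)$ and $1/q_0=1/p_0-1/D$. Then $p_0\le p$ and $q\le q_0<\infty$. Applying the assumed inequality to $|u|^{q_0(D-1)/D}$, first for bounded $u$, gives $W^1_{p_0}\hookrightarrow L_{q_0}$.

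If $u$ is supported on a set of measure $v$, two applications of Hölder's inequality give $\|u\|_q\lesssim v^{1/D-\Delta}\|u\|_{W^1_p}$. Hence $\kappa_n\lesssim n^{\Delta-1/D}$, and Theorem 1 gives $e_n\lesssim n^{-1/D}$. The case of general $r$ follows from (17). ∎

### Proof of Corollary 5

*Upper bound.* By (17), it suffices to treat $r=1$ and $0\le\Lambda\Delta<1$. Call a set $P$ *$\varepsilon$-good* if
$$\inf_{c\in\mathbb R}\|f-c\|_{L_q(P)}\le\varepsilon\|\nabla f\|_{L_p(P)}\qquad(f\in W^1_p(\Omega)).$$
If $\Omega$ is partitioned into $n$ such sets, then $\kappa_{n+1}\le3\varepsilon$. Indeed, among $n+1$ disjoint functions, one vanishes on at least half of every piece. For this function, $\|u\|_{L_q(P)}\le3\varepsilon\|\nabla u\|_{L_p(P)}$ on every piece. We then sum, using $p\le q$.

We use the decomposition in [V3, §3 and Lemma 3], after rescaling $x_d$. It partitions $\Omega$ into generations of boxes, indexed by dyadic $h\le1$. Generation $h$ consists of $O(h^{1-\Lambda})$ boxes of height $\asymp h$ and horizontal edges $\asymp h^\sigma$. Each such box, together with the part of $\Omega$ above it, is $Ch^{1-\Lambda\Delta}$-good. In addition, by scaling, any box $P\subset\Omega$ with longest edge $\ell$ is $C\ell|P|^{-\Delta}$-good.

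Fix a dyadic $t$, and define $\varepsilon$ and $\rho$ by $\varepsilon=t^{1-\Lambda\Delta}=\rho^{1-d\Delta}$. Take each box of generation $t$, with everything above it, as one piece. Subdivide each box $P$ of generation $h>t$ as follows.

- If $h^\sigma\le t$, cut it into $O(h/t)$ slices of height $\asymp t$.
- If $h^\sigma>t$, cut it into boxes with all edges $\asymp\min(h^\sigma,\rho)$. There are $O(h/t+|P|\rho^{-d})$ of them.

All pieces are $C\varepsilon$-good. Since $\Lambda>2$, their number is
$$\lesssim t^{1-\Lambda}+\sum_{h>t}h^{2-\Lambda}/t+\rho^{-d}\lesssim t^{1-\Lambda}+\rho^{-d}.$$
Hence $\kappa_n\lesssim n^{-a}$ with $a=\min\{(1-\Lambda\Delta)/(\Lambda-1),\ 1/d-\Delta\}$. Theorem 1 gives (1), whether or not the exponents coincide. For $r=1$, Theorem 3 gives the corresponding bounds for the widths.

The norm $\|f\|_p+\|\nabla^rf\|_p$ used in [V3] is equivalent to ours on these domains, by the Poincaré inequality.

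*Sharpness.* Let $g(x')=\min_i\operatorname{dist}(x_i,\mathbb Z)$. Choose an integer $m$ with $\sum_{i\ge1}m^{-i(1-1/\sigma)}\le1/8$. Consider the Takagi-type function
$$\psi(x')=1+\sum_{j\ge0}m^{-j/\sigma}g(m^jx'),$$
which belongs to $C^{1/\sigma}$. Compare the examples in [NS].

Let $Q$ be a grid cube of side $m^{-k}$, and put $t=m^{-k/\sigma}$. The partial sum $1+\sum_{j<k}m^{-j/\sigma}g(m^jx')$ oscillates by at most $t/8$ on $Q$. Let $z_Q$ be its maximum there. Then $\psi\le z_Q$ on $\partial Q$ and $\psi\le z_Q+Ct$ on $Q$. On the concentric cube of half the side, $\psi\ge z_Q+t/8$.

Take a smooth $\chi$ equal to $0$ on $(-\infty,1/32]$ and to $1$ on $[1/16,\infty)$. The $n=t^{1-\Lambda}$ functions
$$u_Q(x)=1_Q(x')\,\chi\big((x_d-z_Q)/t\big)$$
are disjoint and smooth in $\Omega$. They satisfy $\|u_Q\|_q\gtrsim t^{\Lambda/q}$ and $\|u_Q\|_{W^r_p}\lesssim t^{\Lambda/p-r}$. As in (8),
$$e_n\gtrsim n^{-\Delta}t^{r-\Lambda\Delta}=n^{-(r-\Delta)/(\Lambda-1)}.$$
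Monotonicity extends this to all $n$. Together with $e_n\gtrsim n^{-r/d}$, it proves that (1) is two-sided. ∎

### Proof of Corollary 6

Clearly $M_K\le N_K$. For the other inequality in (3), suppose that $\limsup\lambda^{-\alpha}M_K(\lambda)<A$. Put $a=1/(2\alpha)$, and take $W=W_K$ and $p=q=2$.

If $\kappa_n>t$, then $M_K(t^{-2})\ge n$. Hence $\kappa_n\le(A/n)^a$ for large $n$. Since also $\kappa_n\le1$, there is $A'$ such that
$$\kappa_n\le\omega(n):=(A/n)^a+A'n^{-2a}\quad\text{for all }n.$$
This $\omega$ satisfies (2) with $b=2a$ and $C_0=1$. By §5.1, $a_n(J)\le C\omega(n)$, with $C$ depending only on $\alpha$. On the other hand, $N_K(\lambda)\ge n$ implies $a_n(J)\ge(1+\lambda)^{-1/2}$. Thus $\limsup\lambda^{-\alpha}N_K(\lambda)\le C^{2\alpha}A$, which proves (3).

Put $w_d=(2\pi)^{-d}|B^d|$. Let $U\Subset\Omega$ be the interior of a finite union of closed cubes. Its Dirichlet counting function satisfies the classical law $N^D_U(\lambda)\sim w_d|U|\lambda^{d/2}$. Disjointness gives
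$$N(\lambda)\ge N_U^D(\lambda)+M_{\overline U}(\lambda).$$
So $\liminf\lambda^{-d/2}N(\lambda)\ge w_d|\Omega|$ always. If Weyl's law holds, then $\limsup\lambda^{-d/2}M_{\overline U}(\lambda)\le w_d|\Omega\setminus U|$, which can be made arbitrarily small.

Conversely, take $K$ with $\limsup\lambda^{-d/2}M_K(\lambda)<\varepsilon$, and take $U\supset K$ as above. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\operatorname{supp}\chi_1\subset U$ and $\chi_2=0$ on $K$. The map $f\mapsto(\chi_1f,\chi_2f)$ preserves the $L_2$ norm, and
$$\|\nabla(\chi_1f)\|_2^2+\|\nabla(\chi_2f)\|_2^2\le\|\nabla f\|_2^2+c\|f\|_2^2$$
for a constant $c$ depending on the cutoffs. By the min–max principle,
$$N(\lambda)\le N_U^D(\lambda+c)+N_K(\lambda+c).$$
Now (3) gives $\limsup\lambda^{-d/2}N(\lambda)\le w_d|\Omega|+C_{d/2}\,\varepsilon$. Let $\varepsilon\to0$. ∎
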